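\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,sectsty,palatino}
\def\mf#1{\mathfrak{#1}}
\def\tx#1{\mathrm{#1}}
\def\ol#1{\overline{#1}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\hat{\widehat}
\def\rw{\rightarrow}
\def\ad{\mathrm{ad}}
\def\Ad{\mathrm{Ad}}
\def\cInd{\textrm{c-Ind}}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\sectionfont{\centering\normalfont\scshape\normalsize}
\subsectionfont{\bfseries\normalsize}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\scshape Simple wild $L$-packets via cyclic elements\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $G$ be a split, simple, simply-connected group over a $p$-adic field $F$, with Coxeter number $h$. Gross and Reeder \cite{GR10} introduced the simple supercuspidal representations of $G(F)$ and the simple wild parameters of $G$, and predicted that the local Langlands correspondence matches them. For $p \nmid h$, Kaletha \cite{Ka13} attached packets of these representations to these parameters. He labelled each packet by the characters of the centralizer of its parameter, and proved uniqueness of the generic member, compatibility with unramified base change, and stability on an open set of regular elements. We collect these results in Theorem \ref{thm:main} and give a shorter proof under the same hypotheses.

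The construction in \cite{Ka13} factors the parameter through the $L$-group of a ramified torus by means of $\chi$-data, and transports the resulting character of the torus to an Iwahori subgroup. The later, far more general, constructions \cite{Ka15}, \cite{Ka19}, \cite{FKS23} follow this plan and add sign corrections to it. We describe the packet instead by two invariants. An orbit of $G_\ad(F)$ on simple supercuspidal representations is determined by a central character and by the value of one monomial $\Delta$ in the residue field of $F$. A parameter has a central character, and its restriction to wild inertia is an eigenvector $X$ of a Coxeter element. Such a vector is conjugate to one of Kostant's cyclic elements, so that $\Delta(X)$ makes sense. The packet is the orbit with these two invariants.

The properties of the packet can then be read off. The generic member is unique because the equation $\Delta(\lambda_0,1,\dots,1)=\Delta(X)$ has one solution. Base change holds because $X$ depends only on inertia. We need no N\'eron models, no Kottwitz homomorphism, no local character expansions, and no case-by-case verification. The $\chi$-data appear only in Section \ref{sec:comp}, where we check that our packets are those of \cite{Ka13}. No statement of \cite{Ka13} is used in any proof.

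Several of the ingredients are due to others. The link between Coxeter eigenvectors and cyclic elements is Kostant's \cite{Ko59}. It is used, together with conjugation by the element $\check\rho(\omega)$ below, in \cite{FG09} and \cite[\S3]{Ka13}. The idea of matching a minimal $K$-type with wild inertia through invariant theory is that of Reeder and Yu \cite[\S7]{RY14}, who go from representations to parameters; see \cite{CDT25} for a general form. The monomial $\Delta$ is discussed in \cite{Gr20}. Romano \cite{Rom23} showed, using a theorem of Panyushev, that it classifies affine generic characters up to the adjoint group, and related sign computations were made by Rostami \cite{Ros15}. Our support arguments are variants of those in \cite[\S9]{GR10} and \cite[\S5]{Ka13}. The deduction of stability from Galois cohomology is Kaletha's, and the idea of testing characters on affine generic elements is taken from Oi \cite{Oi18}.

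Section \ref{sec:simple} recalls the objects and states the theorem. Section \ref{sec:cyc} studies $\Delta$ and computes one cohomology group. The packets are constructed in Section \ref{sec:pack}. Sections \ref{sec:int}, \ref{sec:unram} and \ref{sec:stab} treat their internal structure, base change, and stability.

\tableofcontents

\section{Notation and preliminaries} \label{sec:not}

Let $O_F$ be the ring of integers of $F$ and $k$ its residue field, of order $q$. Fix a uniformizer $\varpi$ and a non-trivial character $\psi : k \rw \C^\times$. Valuations are normalized so that $\varpi$ has valuation $1$. We write $\Gamma \supset W_F \supset I_F \supset P_F$ for the Galois, Weil, inertia and wild inertia groups, and $F^u$ for the maximal unramified extension. Teichm\"uller lifts make $\ol k^\times$ a subgroup of $(F^u)^\times$.

When $p \nmid h$, fix $\omega$ with $\omega^h=\varpi$ and put $\theta(\tau)=\tau(\omega)/\omega$ for $\tau \in \Gamma$. The field $F^u(\omega)$ is the only extension of $F^u$ of degree $h$. Fix $\sigma \in I_F$ generating its Galois group, so that $\theta(\sigma)$ has order $h$. The letter $E$ denotes a field $F'(\omega)$, where $F'/F$ is a sufficiently large finite unramified extension containing $\mu_h$. Its ring of integers and residue field are $O_E$ and $k_E$.

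We regard $G$ as a Chevalley group over $\Z$, with center $Z$, Borel subgroup $B=TU$, Lie algebra $\mf g$ and root vectors $e_\alpha$. Let $N$ be the normalizer of $T$ and $\Omega=N/T$. The root and weight lattices are $Q \subset P=X^*(T)$, and the coroot and coweight lattices are $X_*(T)=Q^\vee \subset P^\vee$. Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots, $\alpha_0$ the lowest root, and $e_i=e_{\alpha_i}$. There are positive integers $m_i$ with
\[ \sum_{i=0}^\ell m_i\alpha_i=0,\qquad m_0=1,\qquad \sum_{i=0}^\ell m_i=h. \]
Let $\check\rho \in P^\vee$ be the coweight for which $\<\alpha,\check\rho\>$ is the height of $\alpha$.

We will use the following classical properties of a Coxeter element $c \in \Omega$.

\begin{fct}[{\cite[V.6]{Bou}, \cite[3.4, 4.2, 4.4]{Sp74}}] \label{fct:eig}
The element $c$ has order $h$ and generates its own centralizer. The eigenvalues of any $u \in \Omega$ on $P\otimes\C$ have order at most $h$, and an eigenvalue of order $h$ occurs if and only if $u$ is a Coxeter element.
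\end{fct}

\begin{fct}[{\cite[\S8]{Ko59}}] \label{fct:lift}
If $\zeta \in \C^\times$ has order $h$, then every lift of $c$ to $G_\ad(\C)$ is conjugate to $\check\rho(\zeta)$.
\end{fct}

\begin{fct} \label{fct:pq}
We have $(1-c)P=Q$ and $(1-c)P^\vee=Q^\vee$.
\end{fct}

Indeed, if $c=s_1\cdots s_\ell$, then $1-c$ sends the $i$-th fundamental weight to $s_1\cdots s_{i-1}\alpha_i \in \alpha_i+\sum_{j<i}\Z\alpha_j$, and these roots form a basis of $Q$. The same applies to the dual root system. It follows that $T^c=Z$. It also follows that $1-c$ is injective, so $1+c+\dots+c^{h-1}=0$ and $h$ kills $P/Q$. Thus the order of $Z$ is prime to $p$ when $p \nmid h$.

\section{The representations and the parameters} \label{sec:simple}

Identify the apartment of $T$ with $Q^\vee\otimes\R$, the origin being the vertex fixed by $G(O_F)$. An affine root $a=\alpha+m$ has the root group $U_a=\exp(\varpi^mO_Fe_\alpha)$. The simple affine roots are $a_0=\alpha_0+1$ and $a_i=\alpha_i$ for $i \geq 1$. They all take the value $1/h$ at the barycenter $x=\check\rho/h$ of the fundamental alcove. Since $\sum m_ia_i=1$ and $N(F)/T(O_F)$ acts simply transitively on the alcoves of the apartment, we have for $n \in N(F)$
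\begin{equation} \label{eq:alc}
a_i(nx) \leq 1/h \ \textrm{ for } i=0,\dots,\ell \quad\Longrightarrow\quad nx=x \quad\Longrightarrow\quad n \in T(O_F).
\end{equation}

Let $J=G(F)_{x,1/h}$ and $J^+=G(F)_{x,2/h}$ be the Moy--Prasad groups. Then $U_a \subset J^+$ precisely when $a(x)>1/h$. The elements $\exp(y\varpi e_0)$ and $\exp(ye_i)$, $i \geq 1$, with $y \in O_F$, give coordinates $J/J^+=k^{\ell+1}$. The \emph{affine generic characters} of $Z(F)J$ are
\[ \chi_{\nu,\lambda}(zg)=\nu(z)\,\psi\Big(\sum\lambda_iv_i\Big). \]
Here $(v_i)$ is the image of $g \in J$ in $J/J^+$, $\lambda$ lies in $(k^\times)^{\ell+1}$, and $\nu$ is a character of $Z(F)$ trivial on $Z(F)\cap J$. This intersection is trivial if $p \nmid h$. By \cite[9.3]{GR10}, the representation
\[ \pi(\nu,\lambda)=\cInd_{Z(F)J}^{G(F)}\,\chi_{\nu,\lambda} \]
is irreducible and supercuspidal. Such representations are called \emph{simple supercuspidal}.

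Assume $p \nmid h$. By a \emph{parameter} we mean a continuous homomorphism $\phi : W_F \rw \hat G$ with the following properties.
\begin{itemize}
\item $\phi(P_F)$ lies in a unique maximal torus $\hat T$. After conjugation we take $\hat T$ to be the dual of $T$, so that $X^*(\hat T)=Q^\vee$.
\item The resulting homomorphism $w : W_F \rw N(\hat T,\hat G) \rw \Omega$ maps $I_F$ onto the subgroup generated by a Coxeter element.
\item The second lower ramification subgroup of $\phi(I_F)$ is trivial.
\end{itemize}
These are the parameters treated in \cite{Ka13}. When $p \nmid |\Omega|$ they are all the simple wild parameters \cite[5.6]{GR10}. Put $C_\phi=\tx{Cent}(\phi,\hat G)$.

For a continuous homomorphism $w : \Gamma \rw \Omega$, let $S_w$ be the $F$-torus obtained by letting $\tau \in \Gamma$ act on $T(\ol F)$ by $w(\tau)\circ\tau$. It contains $Z$. Every maximal $F$-torus of $G$ is identified with some $S_w$ by conjugation in $G(\ol F)$. Following \cite{Ka13}, we say that the torus is of \emph{type (C)} if $w(I_F)$ is generated by a Coxeter element. In that case $S_w$ splits over $E$, and the generator $c=w(\sigma)$ is a Coxeter element by Fact \ref{fct:eig}. Let $\mathcal C \subset G(F)$ be the open set of regular semi-simple elements whose centralizer is of type (C).

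\begin{thm}[Kaletha] \label{thm:main}
Assume $p \nmid h$ and let $\phi$ be a parameter.
\begin{enumerate}
\item The construction of Section \ref{sec:const} attaches to the conjugacy class of $\phi$, independently of all choices, a $G_\ad(F)$-orbit $\Pi_\phi$ of $|Z(F)|$ simple supercuspidal representations. The recipe of \cite[\S4]{Ka13} yields the same orbit.
\item The group $C_\phi$ is finite abelian, and $X^*(C_\phi)$ acts canonically and simply transitively on $\Pi_\phi$.
\item For each Whittaker datum, exactly one member of $\Pi_\phi$ is generic. This holds for every $G_\ad(F)$-orbit of simple supercuspidal representations, even if $p \mid h$.
\item The resulting bijections $X^*(C_\phi) \rw \Pi_\phi$ are compatible with finite unramified extensions of $F$, in the sense of Proposition \ref{pro:bc}.
\item The sum of the characters of the members of $\Pi_\phi$ is stable on $\mathcal C$. The sum over a non-empty proper subset is not.
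\end{enumerate}
\end{thm}

\section{Cyclic elements and tori of type (C)} \label{sec:cyc}

\subsection{The invariant $\Delta$}

In this subsection $K$ is an algebraically closed field in which $h \neq 0$.

\begin{lem} \label{lem:modp}
The assertions of Fact \ref{fct:eig} about eigenvalues hold on $P\otimes K$ and on $Q^\vee\otimes K$. Fact \ref{fct:lift} holds with $K$ in place of $\C$.
\end{lem}
\begin{proof}
The characteristic polynomial of $u \in \Omega$ is a product of cyclotomic polynomials $\Phi_d$ with $d \leq h$, and $\Phi_h$ occurs exactly for Coxeter elements. A root of $\Phi_d$ in $K$ has order dividing $d$, and a root of $\Phi_h$ has order $h$. This proves the first claim.

Fix a homomorphism from the ring $\ol\Z$ of algebraic integers to $K$, and lift $\zeta$ to $\tilde\zeta \in \mu_h(\ol\Z)$. Let $n \in N(\Z)$ lift $c$. By Fact \ref{fct:lift}, $n$ is conjugate in $G(\C)$ to a lift $t \in T(\ol\Z)$ of $\check\rho(\tilde\zeta)$. So $n$ and $t$ have the same trace on every Weyl module, and the same is true of their images in $G(K)$. These images are semi-simple, because their $h$-th powers are central. They are therefore conjugate, as characters separate semi-simple classes \cite[\S6]{St65}. Finally, all lifts of $c$ are conjugate, since $1-c$ is surjective on $T(K)$.
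\end{proof}

Let $M$ be either $\mf g(K)$ or $\mf g^*(K)$. Its zero weight space $M_0$ is $Q^\vee\otimes K$ or $P\otimes K$ respectively. We view $v \in K^{\ell+1}$ as an element of $M$: in the first case it is $\sum v_ie_i$, and in the second it is the linear form that sends $e_i$ to $v_i$ and kills all other weight spaces. Put
\[ \Delta(v)=\prod_{i=0}^\ell v_i^{m_i}, \]
and call $v$ \emph{cyclic} if $\Delta(v) \neq 0$. The monomial $\Delta$ is $T_\ad$-invariant of degree $h$. Since $\alpha_1,\dots,\alpha_\ell$ is a basis of $X^*(T_\ad)$ and $m_0=1$, we have, for any field $L$,
\begin{equation} \label{eq:tors}
T_\ad(L) \textrm{ acts simply transitively on each fiber of } \Delta : (L^\times)^{\ell+1} \rw L^\times.
\end{equation}
Call $X \in M_0$ a \emph{Coxeter vector} if $X \neq 0$ and $cX=\zeta X$ for some Coxeter element $c$ and some $\zeta$ of order $h$. Such vectors exist by Lemma \ref{lem:modp}.

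\begin{pro} \label{pro:cyc}\
\begin{enumerate}
\item Every Coxeter vector is $G(K)$-conjugate to a cyclic element, and conversely.
\item Two cyclic elements are $G(K)$-conjugate if and only if $\Delta$ takes the same value on them.
\item No root vanishes on a Coxeter vector in $\mf g(K)$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $X$ be a Coxeter vector with $cX=\zeta X$. The roots of height $1$ modulo $h$ are $\alpha_0,\dots,\alpha_\ell$. So $K^{\ell+1}$ is the $\zeta$-eigenspace of $\check\rho(\zeta)$ on $\mf g(K)$, and of $\check\rho(\zeta^{-1})$ on $\mf g^*(K)$. By Lemma \ref{lem:modp}, $X$ is conjugate to some $v \in K^{\ell+1}$. The orbit of $X$ is closed, because $BX=UX$ is an orbit of a unipotent group and $G/B$ is complete. If a coordinate of $v$ were zero, the weights of the remaining coordinates would be linearly independent, and a cocharacter of $T$ would contract $v$ to $0$. Hence $v$ is cyclic. By \eqref{eq:tors}, any cyclic $v'$ is conjugate to $sv$, and so to $sX$, where $s^h=\Delta(v')/\Delta(v)$. This proves 1.

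One direction of 2 is \eqref{eq:tors}. For the other, it suffices by the above to show that $s^h=1$ whenever $sX$ is conjugate to $X$. Two conjugate $T$-fixed vectors are conjugate under $\Omega$, by the conjugacy of maximal tori in the stabilizer. So the scalars $s$ in question are eigenvalues of elements of $\Omega$. They form a finite, hence cyclic, subgroup of $K^\times$ containing $\zeta$. Its generator has order at most $h$, so this subgroup is $\mu_h$.

If $\alpha(X)=0$, then $s_\alpha cX=\zeta X$, so $s_\alpha c$ is a Coxeter element. This is impossible, as $s_\alpha c$ and $c$ have different determinants on $Q^\vee$.
\end{proof}

For a Coxeter vector $X$ we can now define $\Delta(X) \in K^\times$ to be $\Delta(v)$, for any cyclic $v$ conjugate to $X$. For $u \in \Omega$, $s \in K^\times$ and any automorphism $\tau$ of $K$, we have
\begin{equation} \label{eq:delta}
\Delta(uX)=\Delta(X),\qquad \Delta(sX)=s^h\Delta(X),\qquad \Delta(\tau X)=\tau\Delta(X).
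\end{equation}

\subsection{Orbits of simple supercuspidal representations}

In this subsection $p$ is arbitrary. Let $A$ be the cokernel of $T(k) \rw T_\ad(k)$. Thus $A=(P^\vee/Q^\vee)\otimes k^\times$, and $|A|=|Z(k)|$ because $|T(k)|=|T_\ad(k)|$.

\begin{lem} \label{lem:fix}
The characters of $J/J^+$ occurring in $\pi(\nu,\lambda)^{J^+}$ are exactly the characters $v \mapsto \psi(\sum\lambda_i'v_i)$ with $\lambda' \in T(k)\lambda$.
\end{lem}
\begin{proof}
We have $G(F)=JN(F)J$. Suppose that a $J^+$-fixed function $f$ in the induced representation is non-zero on $JnJ$. After translating $f$ by $J$ we may assume $f(n) \neq 0$. If $a_i(nx)>1/h$, then $n^{-1}U_{a_i}n \subset J^+$, so $f(n)=f(un)=\chi_{\nu,\lambda}(u)f(n)$ for all $u \in U_{a_i}$. This contradicts $\lambda_i \neq 0$. Thus $n \in T(O_F)$ by \eqref{eq:alc}, and $\pi(\nu,\lambda)^{J^+}$ is the representation of $T(O_F)J$ induced from $\chi_{\nu,\lambda}$.
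\end{proof}

\begin{pro} \label{pro:orb}
We have $\pi(\nu,\lambda)\cong\pi(\nu',\lambda')$ if and only if $\nu'=\nu$ and $\lambda' \in T(k)\lambda$. The $G_\ad(F)$-orbits of simple supercuspidal representations are the sets
\[ \Pi(\nu,d)=\{\pi(\nu,\lambda) \mid \Delta(\lambda)=d\},\qquad d \in k^\times, \]
and $A$ acts simply transitively on each of them.
\end{pro}
\begin{proof}
The first claim follows from Lemma \ref{lem:fix}, and with \eqref{eq:tors} it gives the claim about $A$. It remains to see that $G_\ad(F)$ preserves $\Pi(\nu,d)$. Let $N_x$ be the stabilizer of $x$ in $N_\ad(F)$. Since $G_\ad(F)=G(F)T_\ad(F)$ and $N(F)$ is transitive on alcoves, we have $G_\ad(F)=G(F)N_x$.

Put $e_0'=\varpi e_0$ and $e_i'=e_i$ for $i \geq 1$. An element $n \in N_x$ permutes the lattices $O_Fe_i'$ and sends $\pi(\nu,\lambda)$ to $\pi(\nu,n\lambda)$. Choose a cyclic $\tilde\lambda \in \mf g^*(F)$ whose values on the $e_i'$ lift the $\lambda_i$. Then $\varpi\Delta(\tilde\lambda)$ is a unit lifting $\Delta(\lambda)$. The element $n\tilde\lambda$ is a lift of $n\lambda$ of the same kind. Proposition \ref{pro:cyc} with $K=\ol F$ gives $\Delta(n\tilde\lambda)=\Delta(\tilde\lambda)$, whence $\Delta(n\lambda)=\Delta(\lambda)$.
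\end{proof}

\subsection{The cohomology of a torus of type (C)}

From now on $p \nmid h$, unless stated otherwise. Then $Z(\ol F)=Z(\ol k)$. By Hilbert's Theorem 90 for $T$ over $k$, the connecting map $G_\ad(F) \rw H^1(F,Z)$, restricted to $T_\ad(k)$, identifies $A$ with the group $H^1(F^u/F,Z)$ of unramified classes.

\begin{lem} \label{lem:coh}
If $S=S_w$ is of type (C), then $A \rw H^1(F,Z) \rw H^1(F,S)$ is an isomorphism.
\end{lem}
\begin{proof}
An element of $S(F^u)$ is an element of $T(F^u(\omega))$ fixed by $c\circ\sigma$. Its valuation in $Q^\vee\otimes\Q$ is fixed by $c$, hence zero. Its reduction then lies in $T(\ol k)^c=Z$. Thus reduction is a Galois-equivariant retraction $S(F^u) \rw Z$. It follows that $A$ injects into $H^1(F^u/F,S(F^u)) \subset H^1(F,S)$.

We now compare orders. By Tate--Nakayama duality $H^1(F,S)$ is the finite group $X_*(S)_\Gamma$. This is the group of coinvariants of $Q^\vee/(1-c)Q^\vee$ under the image $f \in \Omega$ of a Frobenius element, which satisfies $fc=c^qf$. By Fact \ref{fct:pq}, $1-c$ induces an isomorphism $P^\vee/Q^\vee \rw Q^\vee/(1-c)Q^\vee$. For $\mu \in P^\vee$ we have $f\mu-\mu \in Q^\vee$, so
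\[ f(1-c)\mu=(1+c+\dots+c^{q-1})(1-c)f\mu \equiv q(1-c)\mu \pmod{(1-c)Q^\vee}. \]
Hence $X_*(S)_\Gamma \cong (P^\vee/Q^\vee)\otimes\Z/(q-1)$, which has the same order as $A$.
\end{proof}

\section{From parameters to packets} \label{sec:pack}

\subsection{The construction} \label{sec:const}

Let $\phi$ be a parameter and $c=w(\sigma)$. Some power of the image of Frobenius lies in $\hat T$ and centralizes the finite group $\phi(I_F)$, so it lies in the finite group $\hat T^c$. Thus $\phi$ has finite image, and $\phi$ and $w$ extend to $\Gamma$. The torus $S=S_w$ is of type (C).

The first invariant is the character $\nu_\phi$ of $Z(F)$ that Langlands associates to $\phi$ \cite[\S10]{Bo79}. We use its cohomological description (see \cite{GR10}, \cite{Ka15}). The obstruction to lifting $\phi$ to $\hat G_\tx{sc}$ is a class in $H^2(F,Z(\hat G_\tx{sc}))=H^2(F,X^*(Z))$, and $\nu_\phi$ corresponds to this class by Tate duality. The duality is normalized so that, under the Langlands correspondence for tori, restriction of characters from $S(F)$ to $Z(F)$ is the connecting map $H^1(W_F,\hat S) \rw H^2(F,Z(\hat G_\tx{sc}))$.

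For the second invariant, note that $\phi(W_E) \subset \hat T$. Class field theory gives a homomorphism $\phi_E : E^\times \rw \hat T$. It maps $1+\omega^2O_E$ onto the second upper ramification subgroup of $\phi(I_E)$. This is contained in the second lower one, and so is trivial \cite[IV, XV]{Se79}. Hence there is a unique $X \in P\otimes k_E$ with
\begin{equation} \label{eq:X}
\mu(\phi_E(1+\omega y))=\psi\big(h\cdot\tx{tr}_{k_E/k}(\<X,\mu\>\bar y)\big)\qquad \textrm{for all } \mu \in Q^\vee,\ y \in O_E.
\end{equation}
We have $X \neq 0$, because $\phi_E(1+\omega O_E)=\phi(P_F)$ is non-trivial. For $\tau \in W_F$ we have $\phi_E\circ\tau=w(\tau)\circ\phi_E$ and $\tau(1+\omega y)=1+\omega\theta(\tau)\tau(y)$. Substituting into \eqref{eq:X} gives
\begin{equation} \label{eq:equiv}
w(\tau)\,\tau(X)=\theta(\tau)X,
\end{equation}
where $\tau$ acts on the factor $k_E$. Taking $\tau=\sigma$, we see that $X$ is a Coxeter vector in $\mf g^*(\ol k)$. Taking for $\tau$ a Frobenius element, we see from \eqref{eq:delta} that $\Delta(X) \in k^\times$. We define
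\[ \Pi_\phi:=\Pi(\nu_\phi,\Delta(X)). \]
By Proposition \ref{pro:orb} this is a $G_\ad(F)$-orbit with $|A|=|Z(F)|$ elements.

\begin{pro} \label{pro:indep}
The set $\Pi_\phi$ depends only on the conjugacy class of $\phi$.
\end{pro}
\begin{proof}
Conjugating $\phi$ by $N(\hat T,\hat G)$ moves $X$ within its $\Omega$-orbit. Enlarging $E$ does not change $X$, since an unramified norm sends $1+\omega y$ to $1+\omega\,\tx{tr}(y)$ modulo $\omega^2$. Any two pinnings of $G$ are conjugate under $G_\ad(F)$, which preserves $\Pi_\phi$.

The remaining choices affect $\Delta(X)$ and the value $\Delta(\lambda)$ of a given affine generic character in the same way. Replacing $e_0$ by $-e_0$ changes the sign of both. Replacing $\psi$ by $y \mapsto \psi(sy)$ divides $X$ and $\lambda$ by $s$. Replacing $(\varpi,\omega)$ by $(u^h\varpi,u\omega)$, with $u$ a unit of $F^u$, multiplies $X$ by $\bar u$ and $\lambda_0$ by $\bar u^h$.
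\end{proof}

\subsection{Comparison with the construction via $\chi$-data} \label{sec:comp}

This subsection serves only to identify our packets with Kaletha's. We recall his recipe. A subscript $r\!:\!s$ denotes the quotient of two Moy--Prasad filtration steps.

Tamely ramified $\chi$-data give an $L$-embedding ${}^Lj : \hat T\rtimes_wW_F \rw \hat G$ that is the identity on $\hat T$. By the defining formula \cite[2.5, 2.6]{LS87}, its restriction to $W_F$ is trivial on $P_F$ and lifts to a homomorphism into $\hat G_\tx{sc}$. Write $\phi={}^Lj\circ\phi_S$, and let $\chi_S$ be the character of $S(F)$ with parameter $\phi_S$. Choose an $F$-embedding $j : S \rw G$ that is conjugate over $\ol F$ to the inclusion of $T$. Let $x_j$ be the Galois-fixed point of the apartment of $j(S)$ over $E$. It lies in the building over $F$ \cite{Pr01}, and after conjugating $j$ by $G(F)$ it lies in the closed fundamental alcove. Let $\chi_j$ be the character of $Z(F)G(F)_{x_j,1/h}$ obtained from $\chi_S$ by restriction to $Z(F)$ and by pull-back along
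\[ G(F)_{x_j,\frac1h:\frac2h}\cong\mf g(F)_{x_j,\frac1h:\frac2h} \rw \mf s(F)_{\frac1h:\frac2h}\cong S(F)_{\frac1h:\frac2h}. \]
Here $\mf s=\tx{Lie}(S)$, the outer maps are the Moy--Prasad isomorphisms, and the middle one is the projection along the root spaces of $j(S)$ (see \cite[\S1]{Ad98}). Kaletha's packet is the $G_\ad(F)$-orbit of $\cInd\,\chi_j$.

\begin{pro} \label{pro:comp}
We have $x_j=x$, the character $\chi_S$ is trivial on $S(F)_{2/h}$, and $\chi_j=\chi_{\nu_\phi,\lambda}$ for some $\lambda$ with $\Delta(\lambda)=\Delta(X)$.
\end{pro}
\begin{proof}
Write $j=\Ad(g)$ with $g \in G(E)$, and put $z=g^{-1}x_j \in Q^\vee\otimes\R$. The element $g^{-1}\sigma(g) \in N(E)$ lifts $c$ and fixes $z$. So $(1-c)z \in \frac1hQ^\vee$, and $z \in \frac1hP^\vee$ by Fact \ref{fct:pq}. Thus $x_j$ is hyperspecial over $E$, and $a_i(x_j) \in \frac1h\Z$. On the reductive quotient at $x_j$ over $E$, $\sigma$ is an algebraic automorphism that acts on the reduction of $j(S)$ by $c$. It is therefore conjugation by a lift of $c$, and by Lemma \ref{lem:modp} its fixed space in $\mf g(E)_{x_j,0:1/h}$ has dimension $\ell$. But this fixed space contains $Q^\vee\otimes k_E$, and a further line for each $a_i$ vanishing at $x_j$. So $a_i(x_j) \geq 1/h$ for all $i$, which forces $x_j=x$.

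Since ${}^Lj|_{W_F}$ lifts to $\hat G_\tx{sc}$, the obstruction to lifting $\phi$ is the image of $\phi_S$ under the connecting map. Hence $\chi_S|_{Z(F)}=\nu_\phi$.

View $X$ as the linear form $\mu\otimes\omega y \mapsto \<X,\mu\>\bar y$ on
\[ S(E)_{\frac1h:\frac2h}=\mf s(E)_{\frac1h:\frac2h}=Q^\vee\otimes(\omega O_E/\omega^2O_E). \]
It is Galois-equivariant by \eqref{eq:equiv}, so $X\circ\tx{Nm}_{E/F}=h\cdot\tx{tr}_{k_E/k}\circ X$. The character $\chi_S\circ\tx{Nm}_{E/F}$ has parameter $\phi_S|_{W_E}$, and $\phi_S$ agrees with $\phi$ on $P_F$. Thus \eqref{eq:X} says that
\[ \chi_S\circ\tx{Nm}_{E/F}=\psi\circ X\circ\tx{Nm}_{E/F}\qquad\textrm{on } S(E)_{1/h}. \]
The norm $S(E)_{1/h} \rw S(F)_{1/h}$ is surjective by successive approximation: a Galois-fixed element $Y$ of a graded piece is the norm of $bY$, where $b \in k_E$ has trace $1/h$. So $\chi_S=\psi\circ X$ on $S(F)_{1/h}$. In particular $\chi_S$ kills $S(F)_{2/h}$, and $\chi_j=\psi\circ\lambda$ on $J/J^+$, where $\lambda$ is the Galois-equivariant form on $\mf g(E)_{x,1/h:2/h}$ that extends $X$ by zero on the root spaces of $j(S)$.

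The map $\omega^{-1}\Ad(\check\rho(\omega))$ identifies $\mf g(E)_{x,1/h:2/h}$ with $\mf g(k_E)$. It sends $\varpi e_0,e_1,\dots,e_\ell$ to $e_0,\dots,e_\ell$, and turns $\sigma$ into $\zeta\Ad(\check\rho(\zeta))^{-1}$, where $\zeta=\theta(\sigma)$. Being $\sigma$-invariant, $\lambda$ becomes an element of $k_E^{\ell+1} \subset \mf g^*(k_E)$, and its coordinates are those of $\chi_j$. Finally, $\check\rho(\omega)g$ sends $z \in \frac1hP^\vee$ to the origin, so it lies in $g_0T_\ad(E)$ for some $g_0 \in G_\ad(O_E)$. Then $\lambda=\bar g_0X$. As in the proof of Proposition \ref{pro:cyc}, $\lambda$ is cyclic, and $\Delta(\lambda)=\Delta(X)$ by definition.
\end{proof}

This completes the proof of part 1 of Theorem \ref{thm:main}.

\section{The internal structure of the packets} \label{sec:int}

\subsection{The centralizer}

An element of $C_\phi$ normalizes $\hat T$, the only maximal torus containing $\phi(P_F)$. Its image in $\Omega$ commutes with $c$, so it is a power of $c$. This image also fixes $X$, by \eqref{eq:X}. As $cX=\theta(\sigma)X$, it is trivial. Hence $C_\phi=\hat T^{w(\Gamma)}$, a finite abelian group. Tate--Nakayama duality and Lemma \ref{lem:coh} give
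\begin{equation} \label{eq:cent}
X^*(C_\phi)=X_*(S)_\Gamma\cong H^1(F,S)\cong H^1(F^u/F,Z)=A.
\end{equation}
By Proposition \ref{pro:orb}, $X^*(C_\phi)$ therefore acts simply transitively on $\Pi_\phi$. The action is canonical: \eqref{eq:cent} is compatible with conjugation of $\phi$ because $\Omega$ acts trivially on $Z$, and $H^1(F^u/F,Z)$ acts as a subgroup of $G_\ad(F)/G(F) \subset H^1(F,Z)$. This proves part 2 of the theorem.

In \cite[\S5]{Ka13}, a class in $H^1(F,S)$ acts through any of its preimages in $G_\ad(F)/G(F)$. We have taken the unramified preimage, so the two actions agree.

\subsection{The generic member}

In this subsection $p$ is arbitrary. Choose a character $\Psi$ of $F$ whose restriction to $O_F$ is inflated from $\psi$. Let $\psi_0$ be the character of $U(F)$ that sends $\exp(ye_i)$ to $\Psi(y)$ for $i \geq 1$ and is trivial on the other root groups.

\begin{pro} \label{pro:gen}
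The only $(B,\psi_0)$-generic member of $\Pi(\nu,d)$ is $\pi(\nu,(d,1,\dots,1))$.
\end{pro}
\begin{proof}
Let $\chi=\chi_{\nu,\lambda}$ with $\Delta(\lambda)=d$. By Frobenius reciprocity, $\pi(\nu,\lambda)$ is generic if and only if there is a non-zero function $f$ on $G(F)$ with
\[ f(ugj)=\psi_0(u)f(g)\chi(j),\qquad u \in U(F),\ j \in Z(F)J. \]
If $\lambda=(d,1,\dots,1)$, then $\psi_0$ and $\chi$ agree on $U(F)\cap Z(F)J=U(O_F)$, so there is such a function supported on $U(F)Z(F)J$.

Conversely, suppose $f$ exists. Since $G(F)=U(F)N(F)J$, we have $f(n) \neq 0$ for some $n \in N(F)$. Then
\begin{equation} \label{eq:wh}
\psi_0(u)=\chi(n^{-1}un)\qquad\textrm{for } u \in U(F)\cap nJn^{-1}.
\end{equation}
For $i \geq 1$ the character $\psi_0$ is non-trivial on $U_{a_i}$. So $n^{-1}U_{a_i}n \not\subset J^+$, that is, $a_i(nx) \leq 1/h=a_i(x)$. Hence the vector $x-nx$ is dominant.

Now let $0 \leq i \leq \ell$ and $b=a_i\circ n^{-1}$. We claim that $b(x) \leq 1/h$. If the gradient of $b$ is negative, dominance gives $b(x) \leq b(nx)=1/h$. If it is positive, \eqref{eq:wh} shows that $\psi_0$ is non-trivial on $U_b=nU_{a_i}n^{-1}$. Then $b$ is a simple root minus a non-negative integer, and again $b(x) \leq 1/h$.

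Applying \eqref{eq:alc} to $n^{-1}$ we find $n \in T(O_F)$. Now \eqref{eq:wh} says that $(n\lambda)_i=1$ for $i \geq 1$. Since $\Delta(n\lambda)=d$, we conclude that $n\lambda=(d,1,\dots,1)$.
\end{proof}

The group $G_\ad(F)$ is transitive on Whittaker data, so part 3 of the theorem follows. Given a Whittaker datum and $\rho \in X^*(C_\phi)$, we write $\pi_{\phi,\rho}$ for the translate by $\rho$ of the generic member of $\Pi_\phi$.

\section{Unramified base change} \label{sec:unram}

Let $\tilde F/F$ be a finite unramified extension, and mark the objects over $\tilde F$ with a tilde. The restriction $\tilde\phi$ of $\phi$ to $W_{\tilde F}$ is again a parameter. Write $\tx{Nm}$ for the norm of $\tx{Gal}(\tilde F/F)$ on each of the abelian groups $C_{\tilde\phi}$, $Z(\tilde F)\tilde J/\tilde J^+$ and $(U/[U,U])(\tilde F)$. Fix a Whittaker datum over $F$. Over $\tilde F$ we use the datum obtained by composing its character with the norm.

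\begin{pro} \label{pro:bc}
If $\pi_{\phi,\rho}=\cInd\,\chi$ with $\chi$ affine generic, then $\pi_{\tilde\phi,\rho\circ\tx{Nm}}=\cInd(\chi\circ\tx{Nm})$.
\end{pro}
\begin{proof}
Use the same $\varpi$, $\omega$ and $E \supset \tilde F$ for both fields, and take $\tilde\psi=\psi\circ\tx{tr}$ and $\tilde\Psi=\Psi\circ\tx{tr}$. Then $\chi_{\nu,\lambda}\circ\tx{Nm}=\chi_{\nu\circ\tx{Nm},\lambda}$, and \eqref{eq:X} gives the same $X$ for $\phi$ and $\tilde\phi$. Moreover $\nu_{\tilde\phi}=\nu_\phi\circ\tx{Nm}$, because restriction and corestriction are adjoint under Tate duality. By Proposition \ref{pro:orb}, the rule $\cInd\,\chi \mapsto \cInd(\chi\circ\tx{Nm})$ is thus a well-defined map
\[ \beta : \Pi_\phi \rw \Pi_{\tilde\phi},\qquad \pi(\nu_\phi,\lambda) \mapsto \pi(\nu_{\tilde\phi},\lambda). \]
It commutes with $G_\ad(F)=G(F)N_x$, since $N_x$ acts on $\lambda$ by the same formula over both fields. By Proposition \ref{pro:gen}, $\beta$ matches the generic members for the datum $(B,\psi_0)$. By equivariance it does so for every datum.

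Finally, $\rho \mapsto \rho\circ\tx{Nm}$ is the transfer $X_*(S)_\Gamma \rw X_*(S)_{\tilde\Gamma}$, which Tate--Nakayama duality identifies with the restriction $H^1(F,S) \rw H^1(\tilde F,S)$. Under \eqref{eq:cent} it is therefore induced by the inclusion $T_\ad(k) \subset T_\ad(\tilde k)$. Equivariance of $\beta$ now gives $\beta(\pi_{\phi,\rho})=\pi_{\tilde\phi,\rho\circ\tx{Nm}}$.
\end{proof}

\section{Stability} \label{sec:stab}

A function on $\mathcal C$ is \emph{stable} if it takes the same value on elements conjugate under $G(\ol F)$. Let $\gamma \in \mathcal C$ have centralizer $S'$, and suppose that $g\gamma g^{-1} \in G(F)$ with $g \in G(\ol F)$. By Lemma \ref{lem:coh}, the class of $\tau \mapsto g^{-1}\tau(g)$ in $H^1(F,S')$ comes from $H^1(F,Z)$. After multiplying $g$ on the right by an element of $S'(\ol F)$, its image lies in $G_\ad(F)$. So a function on $\mathcal C$ is stable if and only if it is $G_\ad(F)$-invariant. In particular, the sum of the characters $\Theta_\pi$ over $\pi \in \Pi_\phi$ is stable on $\mathcal C$.

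To treat subsets of $\Pi_\phi$ we need a supply of elements of $\mathcal C$.

\begin{lem} \label{lem:elts}
If $\gamma \in J$ is regular semi-simple and its image $v \in J/J^+$ lies in $(k^\times)^{\ell+1}$, then $\gamma \in \mathcal C$.
\end{lem}
\begin{proof}
For $m \geq 1$ let $G_m$ be the kernel of $G(O_E) \rw G(O_E/\omega^m)$. Division by $\omega^m$ gives $G_m/G_{m+1}=\mf g(k_E)$, and commutators induce the Lie bracket. Conjugation by $\check\rho(\omega)$ takes $\gamma$ to an element of $G_1$ whose image in $G_1/G_2$ is the cyclic element $\sum v_ie_i$. By Proposition \ref{pro:cyc}, after enlarging $E$ and conjugating by $G(O_E)$, this image becomes a Coxeter vector $H \in Q^\vee\otimes k_E$, on which no root vanishes. Call the resulting element $\gamma_2$. It lies in $T_1G_2$, where $T_1=T(E)\cap G_1$.

Suppose that $\gamma_m=tr$ is a $G_1$-conjugate of $\gamma_2$, with $t \in T_1$, $r \in G_m$ and $m \geq 2$. Conjugating $\gamma_m$ by an element of $G_{m-1}$ with image $Y \in \mf g(k_E)$ adds $[Y,H]$ to the image of $r$ in $G_m/G_{m+1}$. As $[\mf g(k_E),H]$ contains all root spaces, we can choose $Y$ so that the new element $\gamma_{m+1}$ lies in $T_1G_{m+1}$. In the limit we obtain $\gamma=gtg^{-1}$, with $g \in G_\ad(E)$ and with $t \in T_1$ having image $H$.

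The centralizer of $\gamma$ is thus $S_{w'}$, where $w'(\tau) \in \Omega$ is the image of $g^{-1}\tau(g)$. The group $w'(I_F)$ is generated by $w'(\sigma)$. From $w'(\sigma)(\sigma(t))=t$ we get $w'(\sigma)H=\theta(\sigma)^{-1}H$. So $w'(\sigma)$ is a Coxeter element by Lemma \ref{lem:modp}.
\end{proof}

\begin{pro} \label{pro:stab}
The characters $\Theta_\pi$, $\pi \in \Pi_\phi$, are linearly independent on $\mathcal C$. A linear combination of them is stable on $\mathcal C$ if and only if all its coefficients are equal.
\end{pro}
\begin{proof}
Suppose that $\sum r_\pi\Theta_\pi$ vanishes on $\mathcal C$. By Lemma \ref{lem:elts} it vanishes almost everywhere on each coset $v \in (k^\times)^{\ell+1} \subset J/J^+$. The characters are locally integrable \cite{HC99}, and the average of $\Theta_\pi$ over the coset $v$ is the trace of $v$ on $\pi^{J^+}$. So Lemma \ref{lem:fix} gives
\[ \sum_{\Delta(\lambda)=\Delta(X)} r_{\pi(\nu_\phi,\lambda)}\,n_\lambda\prod_{i=0}^\ell\psi(\lambda_iv_i)=0\qquad\textrm{for all } v \in (k^\times)^{\ell+1}, \]
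with multiplicities $n_\lambda>0$. The matrix $(\psi(ab))_{a,b \in k^\times}$ is invertible: a combination of non-trivial characters of $k$ has sum zero over $k$, so if it vanishes on $k^\times$ it vanishes identically. The $(\ell+1)$-st tensor power of this matrix is invertible too, so all $r_\pi$ are zero.

Consequently $\sum r_\pi\Theta_\pi$ is $G_\ad(F)$-invariant on $\mathcal C$ if and only if the function $\pi \mapsto r_\pi$ is $G_\ad(F)$-invariant. Since $\Pi_\phi$ is a single orbit, this means that it is constant.
\end{proof}

This proves part 5 and completes the proof of Theorem \ref{thm:main}.

\end{document}
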